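\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal large-time Harnack estimate on the sphere]
{The optimal large-time Harnack estimate for mean curvature flow on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the differential Harnack inequality for weakly convex mean curvature flows in $\sphere^{n+1}$, $n\ge2$. For every $t>0$, the coefficient $1/(2t)$ can be replaced by a smaller, explicit, exponentially decaying function, and a further positive term is gained. Beyond a time that depends only on $n$, we determine the best coefficient exactly. It is the negative logarithmic derivative of a theta series, and it is approached by flows out of nearly flat lunes.
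\end{abstract}
\maketitle

Let $M^n$ be closed and connected, $n\geq2$, and let $F:M^n\times[0,T)\to\sphere^{n+1}$ be a smooth family of embeddings into the unit sphere that solves
\[\partial_tF=-H\nu .\]
Here $\nu$ is the outer unit normal of $M_t=F(M,t)$, and $H$ is the trace of the second fundamental form $A$. The solution is weakly convex if $A\ge0$. For such solutions, Bryan and Ivaki \cite{BI} proved that
\begin{equation}\label{eq:BI}
\partial_tH+\frac{H}{2t}+2\nabla_VH+A(V,V)-nH\geq0
\end{equation}
for all tangent vectors $V$. Apart from the term $-nH$, this is Hamilton's Euclidean inequality \cite{Ham95}. In Euclidean space the coefficient $1/(2t)$ is optimal, as expanding solitons show. We ask what the optimal coefficient is on the sphere. Our first result improves \eqref{eq:BI} at every positive time.

\begin{thmmain}[Harnack estimate]
Put $\lambda=\frac{n-1}2$ and $w=1/\cosh\lambda t$. Every smooth, weakly convex solution on $[0,T)$ satisfies, for $t>0$ and all tangent vectors $V$,
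\begin{equation}\label{eq:A}
\partial_tH+\frac{\lambda H}{2\sinh\lambda t}+2\nabla_VH+A(V,V)-nH\geq\frac{n(1-w)\rho}{n^2+w(1-w)\rho}\,H,
\end{equation}
where $\rho=H^2+|V|^2$.
\end{thmmain}

The coefficient $\lambda/(2\sinh\lambda t)$ is less than $1/(2t)$, and it is integrable at infinity. As $t\to\infty$ the right-hand side tends to $\rho H/n$. The limiting inequality is an equality on shrinking spheres, for every $V$.

To state the optimal coefficient, write $(x)_k=x(x+1)\cdots(x+k-1)$ and define
\begin{equation}\label{eq:Theta}
\Theta(t)=\sum_{k=0}^\infty\frac{4k+n-1}{n-1}\,\frac{(\frac{n-1}2)_k(\frac12)_k}{(\frac n2)_k\,k!}\,e^{-2k(2k+n-1)t},\qquad \delta_*(t)=-\frac{\Theta'(t)}{\Theta(t)}.
\end{equation}
The function $\Theta$ is the average of the normalized heat kernel of $\sphere^n$ over pairs of points of an equator. For instance, $\Theta(t)=\sum_{k\ge0} e^{-4k(k+1)t}$ when $n=3$. We have
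\begin{equation}\label{eq:asymp}
\delta_*(t)\sim\frac1{2t}\quad(t\to0),\qquad\delta_*(t)\sim\frac{(n+1)(n+3)}n\,e^{-2(n+1)t}\quad(t\to\infty).
\end{equation}

\begin{thmmain}[Optimal Harnack estimate]
There is a time $t_n$, depending only on $n$, such that every smooth, weakly convex solution on $[0,T)$ satisfies
\begin{equation}\label{eq:B}
\partial_tH+\delta_*(t)H+2\nabla_VH+A(V,V)-nH\geq0
\end{equation}
for $t\geq t_n$ and all tangent vectors $V$. The inequality is strict unless the solution is an equator. There is no $t>0$ at which \eqref{eq:B} holds for all weakly convex solutions with $\delta_*(t)$ replaced by a smaller number, even for $V=0$.
\end{thmmain}

Let $\delta_{\rm opt}(t)$ be the least number that can replace $1/(2t)$ in \eqref{eq:BI}. The two theorems give
\[\delta_*(t)\le\delta_{\rm opt}(t)\le\frac{\lambda}{2\sinh\lambda t}\quad(t>0),\qquad\delta_{\rm opt}(t)=\delta_*(t)\quad(t\ge t_n).\]
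By \eqref{eq:asymp}, the ratio $\delta_{\rm opt}/\delta_*$ is therefore bounded on $(0,\infty)$ and tends to $1$ as $t\to0$. We have not been able to decide whether $\delta_{\rm opt}=\delta_*$ on the remaining interval $(0,t_n)$, and we do not compute $t_n$.

Inequality \eqref{eq:BI} and its analogue for curves \cite{BL} have been extended in several directions. Bryan, Ivaki and Scheuer treated powers of convex speeds on the sphere \cite{BIS1}, and mean curvature flow in locally symmetric Einstein manifolds of non-negative sectional curvature \cite{BIS2}. Bryan, Kr\"oner and Scheuer \cite{BKS} allowed further speeds and ambient spaces. For mean curvature flow on the sphere these Harnack inequalities retain the coefficient $1/(2t)$, and \eqref{eq:BI} is the strongest earlier estimate that we know of. For the linear heat equation, improvements of the Li--Yau inequality in positive curvature can be found in \cite{BBG}.

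The proof of \eqref{eq:A} follows Hamilton's method \cite{Ham95} of extending a null vector of the Harnack quadratic. The new point is to let the lower bound depend on $\rho$, the squared length of the vector $\partial_tF+V$. This allows us to use ambient curvature terms that are discarded in \cite{BI}. At large times, \eqref{eq:A} implies \eqref{eq:B} wherever $H$ is not exponentially small. If $H$ is that small at a single point, then the whole past of the solution stays near an equator. We prove the sharp inequality for the flow linearized at the equator, and then show that the leading nonlinear correction is positive.

\section{Preliminaries}

We write $g=\{g_{ij}\}$ for the induced metric and $A=\{h_{ij}\}$, and we identify $A$ with the Weingarten map. Constants $C$ and $C_m$ depend only on $n$ and, in the second case, on $m$. We abbreviate
\[Q(V)=\partial_tH+2\nabla_VH+A(V,V),\qquad\rho=H^2+|V|^2.\]

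By the Gauss equation, a weakly convex hypersurface has sectional curvature at least $1$, so its intrinsic diameter is at most $\pi$. By a theorem of do Carmo and Warner \cite{dCW}, a closed, connected hypersurface of $\sphere^{n+1}$, $n\ge2$, with sectional curvature at least $1$ is either an equator or the boundary of a convex body in an open hemisphere.

We will need graphs over an equator. Fix $p\in\sphere^{n+1}$, and let $\sphere^n=\sphere^{n+1}\cap p^\perp$ carry the round metric $g_0$. For functions on $\sphere^n$, the operators $\nabla$, $\Delta$ and all norms refer to $g_0$ unless they carry a subscript $g$. Put
\[L=\Delta+n,\qquad r[u]=\nabla^2u+ug_0,\qquad\text{so that }\tr r[u]=Lu.\]
The graph of $u$ is parametrized by $y\mapsto(y+u(y)p)/\sqrt{1+u^2}$. With $W^2=1+u^2+|\nabla u|^2$, its normal is $\nu=(\nabla u+uy-p)/W$. In a $g_0$-orthonormal frame,
\begin{equation}\label{eq:graph}
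g^{ij}=(1+u^2)\Big(\delta_{ij}-\frac{u_iu_j}{W^2}\Big),\qquad h_{ij}=\frac{r[u]_{ij}}{W\sqrt{1+u^2}}.
\end{equation}
The inward normal speed of a family of graphs is $\partial_tu/(W\sqrt{1+u^2})$. Thus the mean curvature flow becomes
\begin{equation}\label{eq:graphflow}
\partial_tu=g^{ij}r[u]_{ij}=Lu+\mathcal N,\qquad\mathcal N=u^2Lu-\frac{1+u^2}{W^2}\,r[u](\nabla u,\nabla u).
\end{equation}

Integrals over $\sphere^n$ are taken with respect to the uniform probability measure. The heat kernel is then $p_t(\ip yz)$, where
\[p_t(\xi)=\sum_{j=0}^\infty N_jP_j(\xi)e^{-j(j+n-1)t},\qquad N_j=\frac{2j+n-1}{n-1}\binom{j+n-2}{j},\]
and the $P_j$ are the Legendre polynomials of $\sphere^n$ with $P_j(1)=1$; see \cite{Gro}. Put $\mu=e^{-2(n+1)t}$. For $t\geq1$ we have, in $C^2([-1,1])$,
\begin{equation}\label{eq:kernel}
p_t(\xi)=1+(n+1)e^{-nt}\xi+\tfrac{n+3}2\mu\big((n+1)\xi^2-1\big)+O(e^{-3(n+2)t}),
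\end{equation}
and this expansion may be differentiated in $t$.

For a function $\psi$ on $[-1,1]$, let $[\psi]$ be its average with respect to the weight $(1-\xi^2)^{(n-3)/2}$. Equivalently, $[\psi]$ is the average of $\psi(\ip y\cdot)$ over an equator of $\sphere^n$ that contains $y$. The Funk--Hecke formula gives $[P_j]=P_j(0)^2$. Since $P_{2k+1}(0)=0$ and $|P_{2k}(0)|=(\frac12)_k/(\frac n2)_k$, it follows that
\begin{equation}\label{eq:average}
[p_t]=\Theta(t).
\end{equation}
The series \eqref{eq:Theta} begins with $1+\frac{n+3}{2n}\mu$, which gives the second relation in \eqref{eq:asymp}. By Stirling's formula its coefficients tend to a positive limit. Comparison with Gaussian integrals then gives $\Theta\sim ct^{-1/2}$ and $-\Theta'\sim\frac c2t^{-3/2}$ as $t\to0$, for some $c>0$. This is the first relation in \eqref{eq:asymp}.

\section{Evolution equations}

Recall that $\partial_tg=-2HA$. We use the time derivative that is compatible with $g$. It is given on vector fields by $\nabla_tV=\partial_tV-HA(V)$ and is extended to tensors by the product rule. Put $\Box=\nabla_t-\Delta$.

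\begin{lemma}\label{lem:evol}
Along the flow,
\begin{enumerate}
\item $\Box H=(|A|^2+n)H$,
\item $\Box A=(|A|^2-n)A+2Hg$,
\item $\Box\nabla H=(|A|^2+1)\nabla H+H\nabla|A|^2+A^2(\nabla H)$,
\item $\Box\partial_tH=(|A|^2+n)\partial_tH+4H\ip A{\nabla^2H}+2A(\nabla H,\nabla H)+2H^2\tr A^3+2H^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two equations are in \cite{Hui}, and the last two are in \cite[Section 2]{BI}, written there with $\partial_t$ in place of $\nabla_t$. Equation (3) follows from the gradient of (1) and $\operatorname{Ric}=HA-A^2+(n-1)g$. Equation (4) follows from the time derivative of (1) and the identities
\begin{align*}
(\partial_t\Delta-\Delta\partial_t)H&=2H\ip A{\nabla^2H}+2A(\nabla H,\nabla H),\\
\partial_t|A|^2&=2\ip A{\nabla^2H}+2H\tr A^3+2H^2.\qedhere
\end{align*}
\end{proof}

Given a number $\beta$, any tangent vector at a point of space-time extends to a local vector field $V$ that satisfies, at that point,
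\begin{equation}\label{eq:extension}
\nabla_iV_j=Hh_{ij}-\beta g_{ij},\qquad\Box V=-A(\nabla H).
\end{equation}

\begin{lemma}\label{lem:Q}
Put $N=\nabla H+A(V)$. At a point where \eqref{eq:extension} holds,
\begin{align*}
\Box Q&=(|A|^2+n)Q-2(n-1)\nabla_VH-2nA(V,V)+2H\rho\\
&\quad+4\beta(\partial_tH+\nabla_VH-nH)-2\beta^2H,\\
\nabla\rho&=2HN-2\beta V,\\
\Box\rho&=2nH^2-2\ip N{\nabla H}+4\beta H^2-2n\beta^2.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:evol} and the Codazzi equation,
\begin{align*}
\Box(2\nabla_VH)&=2(|A|^2+1)\nabla_VH+4H\ip A{\nabla_VA}+2A^2(\nabla H,V)\\
&\quad-2A(\nabla H,\nabla H)-4H\ip A{\nabla^2H}+4\beta\Delta H,\\
\Box\big(A(V,V)\big)&=(|A|^2-n)A(V,V)+2H|V|^2-2A^2(\nabla H,V)\\
&\quad-4H\ip A{\nabla_VA}+4\beta\nabla_VH-2H^2\tr A^3+4\beta H|A|^2-2\beta^2H.
\end{align*}
Adding these to Lemma \ref{lem:evol}(4) and using $\Delta H+H|A|^2=\partial_tH-nH$ gives the first formula. The second is immediate from \eqref{eq:extension}. The third is the sum of
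\begin{align*}
\Box H^2&=2(|A|^2+n)H^2-2|\nabla H|^2,\\
\Box|V|^2&=-2A(\nabla H,V)-2H^2|A|^2+4\beta H^2-2n\beta^2.\qedhere
\end{align*}
\end{proof}

Now let $\delta(t)$ and $f(t,\rho)$ be smooth functions. We write $f'=\partial f/\partial\rho$, and $f_t$ for the partial derivative in $t$ at fixed $\rho$. Set
\begin{equation}\label{eq:Z}
Z=Q(V)-\big(n-\delta+f(t,\rho)\big)H,\qquad\sigma=1-nf',\qquad D=f-\rho f'.
\end{equation}

\begin{lemma}\label{lem:Z}
Suppose that, at some point with $H>0$, the vector $V$ is both a zero and a critical point of $Z$ on the tangent space. Given a number $\tau$, extend $V$ by \eqref{eq:extension} with $\beta=H^2f'-\tau$, and put $a=A(V,V)/H-f'|V|^2$. Then, at that point,
\begin{align*}
\frac{\Box Z}H&=2\sigma\rho+4\beta(D-\delta)-2\sigma\beta^2+\dot\delta-f_t+4\tau^2f''|V|^2\\
&\quad-(2+2H^2f'^2+4\tau f')a.
\end{align*}
\end{lemma}
\begin{proof}
Criticality means that $N=Hf'V$. Hence $\nabla_VH=-Ha$ and $\nabla\rho=2\tau V$. Since $Z=0$, we also have
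\[\partial_tH+\nabla_VH-nH=Q-\ip NV-nH=(f-\delta-f'|V|^2)H.\]
Lemma \ref{lem:Q} now gives
\[\frac{\Box Q-(|A|^2+n)Q}H=2\rho-2a-2nf'|V|^2+4\beta(f-\delta-f'|V|^2)-2\beta^2.\]
For $c=n-\delta+f$, the product and chain rules give
\begin{align*}
\frac{\Box(cH)-(|A|^2+n)cH}H&=-\dot\delta+f_t+f'\Box\rho-f''|\nabla\rho|^2-\frac{2f'}H\ip{\nabla H}{\nabla\rho}\\
&=-\dot\delta+f_t+f'\big(2nH^2+2H^2f'a+4\beta H^2-2n\beta^2\big)\\
&\quad-4\tau^2f''|V|^2+4\tau f'a.
\end{align*}
Subtract the second identity from the first and use $Z=0$.
\end{proof}

\section{Harnack estimate and Backwards Decay}

\subsection{Harnack estimate}
We begin with a pinching estimate. It is a tensor version of the improvement of pinching that underlies \cite[Theorem 6.1]{HS}.

\begin{lemma}\label{lem:pinch}
If $M_0$ is weakly convex, then
\[A\geq\frac{1-e^{-2nt}}n\,Hg.\]
Either the solution is a static equator, or it is strictly convex for $t>0$.
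\end{lemma}
\begin{proof}
By Lemma \ref{lem:evol}, the tensor $S=A-\frac1n(1-e^{-2nt})Hg$ satisfies $\Box S=(|A|^2-n)S$. So $S\ge0$ is preserved, by the tensor maximum principle \cite{Ham82}. If $M_0$ is not an equator, the strong maximum principle gives $H>0$ for $t>0$.
\end{proof}

From now on $\lambda=\frac{n-1}2$, $w=1/\cosh\lambda t$, and
\[\delta=\frac{\lambda}{2\sinh\lambda t},\qquad\tau=\frac\lambda2\coth\lambda t,\qquad\alpha=\frac{1-w}n,\qquad\kappa=\frac{\alpha w}n,\qquad f=\frac{\alpha\rho}{1+\kappa\rho}.\]
With these choices, \eqref{eq:A} is the statement $Z\geq0$. Note that
\begin{equation}\label{eq:tau}
\delta=w\tau,\qquad\dot\delta=-2w\tau^2,\qquad\tau\alpha=\frac\lambda{2n}\tanh\frac{\lambda t}2.
\end{equation}
We also put
\[d=\alpha-f',\qquad\chi=1-e^{-2nt}\cosh\lambda t,\qquad\Lambda=\frac{\lambda w\chi}n,\qquad\theta=\frac{1+(n-1)e^{-2nt}}n-f'.\]
Then $\sigma=w+nd$. By Lemma \ref{lem:pinch}, the largest principal curvature is at most $(\theta+f')H$. So the quantity $a$ of Lemma \ref{lem:Z} satisfies
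\begin{equation}\label{eq:a}
a\le\theta|V|^2.
\end{equation}

\begin{lemma}\label{lem:elementary}
For $t>0$ and $\rho>0$ we have $d>0$, $0<\theta\le\sigma$, $0<3\Lambda\le2w$, and
\begin{enumerate}
\item $2(\sigma-\theta)-4\tau f'\theta\geq3\Lambda+3\lambda d$,
\item $2f'(\sigma\rho f'-2D)\le nd$,
\item $R:=4\tau D+2n\tau^2d+f_t-4\tau^2\rho f''<(3\Lambda+\frac32\lambda d)\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $s=1+\kappa\rho\ge1$,
\[f'=\frac\alpha{s^2},\qquad f''=-\frac{2\alpha\kappa}{s^3},\qquad D=\frac{\alpha\kappa\rho^2}{s^2},\qquad d=\frac{\alpha\kappa\rho(1+s)}{s^2}.\]
Hence
\begin{equation}\label{eq:d}
2D\le\rho d,\qquad0<\frac{2\alpha\kappa\rho}{s^2}\le d\le\min\{\alpha,2\alpha\kappa\rho\}.
\end{equation}
Since $2n\geq3\lambda$, we have $1-e^{-2\lambda t}\le\chi<1$. Therefore $0<3\Lambda\le2w$ and
\begin{equation}\label{eq:chi}
\tanh\frac{\lambda t}2\le\tanh\lambda t\le\frac\chi{2-\chi}\le\chi.
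\end{equation}

(1) We have $\theta=w(1-\frac{n-1}n\chi)+d>0$ and $\sigma-\theta=2\Lambda+2\lambda d>0$. By \eqref{eq:tau}, \eqref{eq:chi} and $n\geq2$,
\[4\tau f'\theta\le\frac{2\lambda}n\tanh\frac{\lambda t}2\,\Big(w\big(1-\frac\chi2\big)+d\Big)\le\Lambda+\lambda d.\]

(2) By \eqref{eq:d} and $n\alpha\le1$, we have $\sigma\le w+2\kappa\rho$. Hence
\[\sigma\rho f'-2D=\frac{\alpha\rho}{s^2}(\sigma-2\kappa\rho)\le\frac{\alpha w\rho}{s^2}=\frac{n\kappa\rho}{s^2}.\]
Multiply by $2f'\in(0,2\alpha]$ and use \eqref{eq:d}.

(3) By \eqref{eq:tau}, $\tau=n\tau\alpha+w\tau\le\frac\lambda2+w\tau$. Using \eqref{eq:d} and \eqref{eq:chi}, we obtain
\begin{align*}
4\tau D&\le2\tau d\rho\le(\lambda d+2w\tau\alpha)\rho\le(\Lambda+\lambda d)\rho,\\
f_t&=\lambda\tanh(\lambda t)\Big(\frac{w\rho}{ns^2}+D\Big)\le\Big(\Lambda+\frac{\lambda d}2\Big)\rho,\\
2n\tau^2d-4\tau^2\rho f''&\le(4n+8)\tau^2\alpha\kappa\rho=\frac{(n+2)\lambda}{n^2}\cdot\frac{\lambda w}n\tanh^2\frac{\lambda t}2\cdot\rho<\Lambda\rho.
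\end{align*}
The last step uses $(n+2)(n-1)<2n^2$. Now add the three estimates.
\end{proof}

\begin{proof}[Proof of the Harnack estimate]
The claim is trivial for an equator. Otherwise, by Lemma \ref{lem:pinch}, it suffices to treat the solutions $M_{t+t_0}$ and let $t_0\downarrow0$. So we may assume strict convexity on $[0,T)$.

Fix $T'<T$. On $(0,T']$ the function $f\le n/w$ is bounded and $A$ is uniformly positive. Hence $Z>0$ if $t$ is small or $|V|$ is large. If $Z$ is not positive on $(0,T']$, then there are a first time, a point and a vector $V$ at which $Z=0$. This vector minimizes $Z$ on the tangent space. Extend it as in Lemma \ref{lem:Z}, with $\tau$ as chosen above. Then $\Box Z\le0$ at the point in question.

On the other hand, \eqref{eq:tau} and $\sigma=w+nd$ give, for $\beta=H^2f'-\tau$,
\[4\beta(D-\delta)-2\sigma\beta^2+\dot\delta=2H^2f'(2D-\sigma H^2f')+4n\tau dH^2f'-4\tau D-2n\tau^2d.\]
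We insert this into Lemma \ref{lem:Z} and drop the positive term $4n\tau dH^2f'$. Using \eqref{eq:a}, $\theta\le\sigma$, $f''\le0$, and then Lemma \ref{lem:elementary}, we obtain
\begin{align*}
\frac{\Box Z}H&\geq\big(2\sigma-2f'(\sigma\rho f'-2D)\big)H^2+\big(2(\sigma-\theta)-4\tau f'\theta\big)|V|^2-R\\
&\geq(2w+nd)H^2+(3\Lambda+3\lambda d)|V|^2-R\\
&\geq\big(3\Lambda+\tfrac32\lambda d\big)\rho-R>0.
\end{align*}
This is a contradiction.
\end{proof}

\subsection{Backwards decay}
We next show that a single small value of $H$ controls the entire past of the solution.

\begin{lemma}\label{lem:decay}
There is $\varepsilon_*=\varepsilon_*(n)>0$ with the following property. Suppose that a weakly convex solution on $[0,T)$ has $0<\varepsilon:=H(q,t)\le\varepsilon_*$ for some $q\in M$ and $t\geq3$. Put $\varepsilon_s=\varepsilon e^{-n(t-s)}$. Then the $M_s$, $0\le s\le t$, are the graphs of functions $u(\cdot,s)$ over a fixed equator, with $r[u]\ge0$ and
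\begin{align}
|u|+|\nabla u|&\le C\varepsilon_s&&(0\le s\le t),\label{eq:C1}\\
Lu&\le C\varepsilon_s(1+s^{-1/2})&&(0<s\le t),\label{eq:C2}\\
\|u(\cdot,s)\|_{C^m}&\le C_m\varepsilon_s&&(1\le s\le t).\label{eq:Cm}
\end{align}
\end{lemma}
\begin{proof}
Let $\gamma$ be a path in $M$. By \eqref{eq:A} with $V=\dot\gamma/2$, and since $A\le Hg$, the derivative of $\log H$ along $\gamma$ is at least $n-\delta-|\dot\gamma|^2/4$. The metric decreases in time, its diameter is at most $\pi$, and $\int_s^\infty\delta=\frac12\log\coth\frac{\lambda s}2$. Integrating along a $g(s)$-geodesic that ends at $q$, we find
\[H(\cdot,s)\le\varepsilon_s\Big(\coth\frac{\lambda s}2\Big)^{1/2}\exp\frac{\pi^2}{4(t-s)}.\]
Thus, for $0<s\le t-1$,
\begin{equation}\label{eq:Hdecay}
|A|(\cdot,s)\le H(\cdot,s)\le C\varepsilon_s(1+s^{-1/2}).
\end{equation}
Since $\Box H\le H^3+nH$, comparison with an ODE extends \eqref{eq:Hdecay} to $t-1\le s\le t$ if $\varepsilon_*$ is small.

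Let $K_s$ be the convex body bounded by $M_s$. Regard $\nu$ as a map into $\mathbb R^{n+2}$, and put $p=-\nu(q,1)$. By \eqref{eq:Hdecay} and the diameter bound, $|\nu+p|\le C\varepsilon_1$ on $M_1$. So $\ip p\nu<0$ on $M_1$, which means that $p$ is an interior point of $K_1$. Moreover, $|\ip Fp|=|\ip F{p+\nu}|\le C\varepsilon_1$ at time $1$. Integrating $|\partial_sF|=H$ gives
\[|\ip{F(\cdot,s)}p|\le C\varepsilon_s\qquad(0\le s\le t).\]
For small $\varepsilon_*$, the hypersurfaces $M_s$ therefore never meet $p$, and $p$ is an interior point of every $K_s$.

It follows that the convex cone over $K_s$ is the epigraph of a convex, $1$-homogeneous function on $p^\perp$. Let $u(\cdot,s)$ be the restriction of this function to $\sphere^n$. It is smooth because $\ip p\nu<0$ on $M_s$, and it satisfies $r[u]\geq0$ and $|u|\le C\varepsilon_s$. The gradient $\nabla u+uy$ of a convex, $1$-homogeneous function has length at most $\max|u|$. This proves \eqref{eq:C1}. Then \eqref{eq:C2} follows from \eqref{eq:graph} and \eqref{eq:Hdecay}.

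For $s\geq\frac12$ we now have uniform bounds on $u$, $\nabla u$, $\nabla^2u$ and $\partial_su$. Hence the coefficients $g^{ij}$ in \eqref{eq:graphflow} are uniformly elliptic and uniformly H\"older continuous in space and time. Interior Schauder estimates \cite{Lie}, applied repeatedly, bound all their derivatives for $s\geq\frac34$. Finally, regard $\partial_su=g^{ij}r[u]_{ij}$ as a linear equation for $u$. The interior estimates on $[s-\frac14,s]$, together with \eqref{eq:C1}, give \eqref{eq:Cm}.
\end{proof}

\section{Optimal Harnack Estimate}

\subsection{The linearized flow}
The linearization of \eqref{eq:graphflow} at the equator is $\partial_tv=Lv$, and $Lv$ plays the role of the mean curvature. We write $\bar\phi$ for the mean of a function $\phi$ on $\sphere^n$, and $\phi^\circ=\phi-\bar\phi$. Recall that $\mu=e^{-2(n+1)t}$.

\begin{proposition}\label{prop:linear}
Let $u_0\in C^\infty(\sphere^n)$ satisfy $r[u_0]\geq0$, and put $v=e^{tL}u_0$ and $\eta=Lv$. If $t$ is large, depending only on $n$, then
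\[\Delta\eta+\delta_*\eta\geq0\qquad\text{and}\qquad|\nabla\eta|^2\le C\mu\,\bar\eta\,(\Delta\eta+\delta_*\eta).\]
\end{proposition}
\begin{proof}
Write $r=r[u_0]$. Fix $y\in\sphere^n$ and a unit vector $e\in T_y\sphere^n$, and consider the linear functions $\xi=\ip y\cdot$ and $\zeta=\ip e\cdot$. At $(y,t)$ we have
\begin{equation}\label{eq:rep}
\Delta\eta+\delta_*\eta=e^{nt}\int\psi(\xi)\tr r,\qquad\nabla_e\eta=e^{nt}\int p_t'(\xi)\,\zeta\tr r,
\end{equation}
where $\psi=\partial_tp_t+\delta_*p_t$ and $p_t'=\partial p_t/\partial\xi$.

Since $\dv r=\nabla\tr r$, every $C^1$ vector field $Y$ satisfies $\int(\tr r)\dv Y=\int\ip r{\nabla Y}$. We take $Y=G(\xi)\nabla\xi$ and $Y=J(\xi)\nabla\zeta$, and use
\[\nabla^2\xi=-\xi g_0,\qquad\nabla^2\zeta=-\zeta g_0,\qquad|\nabla\xi|^2=1-\xi^2,\qquad\ip{\nabla\xi}{\nabla\zeta}=-\xi\zeta.\]
With $\mathcal DG=(1-\xi^2)G'-(n-1)\xi G$, this gives
\begin{align}
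\int\mathcal DG\,\tr r&=\int G'\,r(\nabla\xi,\nabla\xi),\label{eq:id1}\\
\int\big(\xi J'+(n-1)J\big)\zeta\tr r&=-\int J'\,r(\nabla\xi,\nabla\zeta).\label{eq:id2}
\end{align}
Related transformations of zonal integrals of area measures appear in \cite{BHO}.

If $\phi\in C^1([-1,1])$ and $[\phi]=0$, then $\mathcal DG=\phi$ has the solution
\[G(\xi)=(1-\xi^2)^{-\frac{n-1}2}\int_{-1}^\xi\phi(s)(1-s^2)^{\frac{n-3}2}\,ds,\]
and $\|G\|_{C^1}\le C\|\phi\|_{C^1}$. Indeed, for $\xi\le0$ the substitution $s=-1+x(1+\xi)$ gives
\[G(\xi)=(1-\xi)^{-\frac{n-1}2}\int_0^1\phi(s)(1-s)^{\frac{n-3}2}x^{\frac{n-3}2}\,dx,\]
from which the bound is clear. For $\xi\geq0$ we use $[\phi]=0$ and integrate from $1$ instead.

By \eqref{eq:average} and the definition of $\delta_*$, we have $[\psi]=0$. By \eqref{eq:kernel} and \eqref{eq:asymp},
\[\psi=c_0\xi+c_1(1-n\xi^2)+\phi,\qquad c_1=\frac{(n+1)^2(n+3)}n\,\mu,\qquad\|\phi\|_{C^1}=o(\mu)\]
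as $t\to\infty$, where $c_0$ depends only on $t$ and $n$. Note that $\mathcal D1=-(n-1)\xi$ and $\mathcal D\xi=1-n\xi^2$, and that both functions have average zero. So $[\phi]=0$, and $\psi=\mathcal DG$ for some $G$ with $G'=c_1+o(\mu)$ uniformly on $[-1,1]$. For large $t$ this gives $G'\geq\mu$. By \eqref{eq:rep} and \eqref{eq:id1},
\begin{equation}\label{eq:I}
\Delta\eta+\delta_*\eta\geq e^{nt}\mu I,\qquad I:=\int r(\nabla\xi,\nabla\xi)\geq0.
\end{equation}

Next, $J(\xi)=\int_0^1s^{n-2}p_t'(s\xi)\,ds$ solves $\xi J'+(n-1)J=p_t'$, and $|J'|\le C\mu$ by \eqref{eq:kernel}. Now \eqref{eq:rep}, \eqref{eq:id2} and the Cauchy--Schwarz inequality for the non-negative form $r$ yield
\[|\nabla_e\eta|^2\le Ce^{2nt}\mu^2I\int\tr r=Ce^{nt}\mu^2I\,\bar\eta.\]
Together with \eqref{eq:I}, this proves the proposition.
\end{proof}

\subsection{Comparison with the linearized flow}
We now prove that \eqref{eq:B} holds strictly for a solution that is not an equator. Throughout, $t$ is large in terms of $n$ alone. Fix $q\in M$ and put $\varepsilon=H(q,t)>0$.

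Suppose first that $\varepsilon^2\geq4n\delta(t)$. Since $f$ increases with $\rho$, we have at $q$
\[f(t,\rho)\geq f(t,4n\delta)=\frac{4(1-w)\delta}{1+4n\kappa\delta}\geq\delta.\]
Then \eqref{eq:A} gives $Q(V)\geq nH>(n-\delta_*)H$, as required. We may therefore assume that
\begin{equation}\label{eq:small}
\varepsilon^2\le4n\delta(t)\le Ce^{-\lambda t}.
\end{equation}
In particular, Lemma \ref{lem:decay} applies. Let $u$ be the graph function that it provides. Let $v$ and $\eta$ be as in Proposition \ref{prop:linear}, with $u_0=u(\cdot,0)$. We regard $H$ as a function on $\sphere^n$, and we put $\omega=e^{-\lambda t/2}$.

\begin{lemma}\label{lem:compare}
At time $t$,
\[|H-\eta|\le C\varepsilon^3,\qquad\|\nabla(H-\eta)\|_{C^1}\le C\varepsilon^3\omega,\qquad|\Delta_gH-\Delta\eta|\le C\varepsilon^3\omega.\]
\end{lemma}
\begin{proof}
We use the Sobolev norms $\|\phi\|_m=\|(1-\Delta)^{m/2}\phi\|_{L^2}$. On functions of mean zero the eigenvalues of $L$ are non-positive. Hence
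\begin{equation}\label{eq:semigroup}
\|e^{sL}\phi^\circ\|_m\le\|\phi^\circ\|_m\quad(s\geq0),\qquad\|e^{sL}\phi^\circ\|_m\le C_m\|\phi^\circ\|_0\quad(s\geq1).
\end{equation}
Since $r[u]\geq0$, equations \eqref{eq:graphflow}, \eqref{eq:C1} and \eqref{eq:C2} give
\begin{equation}\label{eq:N}
|\mathcal N|\le(u^2+|\nabla u|^2)Lu\le C\varepsilon_s^3(1+s^{-1/2})\qquad(0<s\le t).
\end{equation}
Duhamel's formula reads
\begin{equation}\label{eq:Duhamel}
u(s)=v(s)+\int_0^se^{(s-s')L}\mathcal N(s')\,ds'.
\end{equation}
Taking means in \eqref{eq:Duhamel} and using \eqref{eq:N}, we get
\begin{equation}\label{eq:mean}
|\bar u(t)-\bar v(t)|\le C\int_0^te^{n(t-s)}\varepsilon_s^3(1+s^{-1/2})\,ds\le C\varepsilon^3.
\end{equation}
For the part of mean zero, \eqref{eq:semigroup}, \eqref{eq:N} and \eqref{eq:small} give
\[\|u^\circ(s)\|_0\le C\varepsilon_0+C\varepsilon_s^3\le C\varepsilon_s(e^{-ns}+\varepsilon^2)\le C\varepsilon_se^{-\lambda s}.\]
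We combine this with \eqref{eq:Cm}, the inequality $\|\phi\|_m^2\le\|\phi\|_0\|\phi\|_{2m}$ and the Sobolev embedding. The result is
\begin{equation}\label{eq:osc}
\|u^\circ(s)\|_{C^m}\le C_m\varepsilon_se^{-\lambda s/2}\qquad(1\le s\le t).
\end{equation}

Let $\Psi$ denote either $\mathcal N$ or $H-Lu$. By \eqref{eq:graph} and \eqref{eq:graphflow}, $\Psi$ is a smooth, rotation-invariant function of $(u,\nabla u,\nabla^2u)$ that vanishes to third order at the origin. By the chain rule, each term of $\nabla\Psi$ is the product of a factor vanishing to second order and one of $\nabla u$, $\nabla^2u$, $\nabla^3u$. So \eqref{eq:Cm} and \eqref{eq:osc} imply
\begin{equation}\label{eq:Psi}
|\Psi(s)|\le C\varepsilon_s^3,\qquad\|\Psi^\circ(s)\|_{C^m}\le C_m\varepsilon_s^3e^{-\lambda s/2}\qquad(1\le s\le t).
\end{equation}
We return to \eqref{eq:Duhamel}. On $[0,1]$ we use \eqref{eq:N} and the second estimate in \eqref{eq:semigroup}. On $[1,t]$ we use \eqref{eq:Psi} and the first estimate in \eqref{eq:semigroup}. This gives
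\[\|(u-v)^\circ(t)\|_m\le C_m\varepsilon_0^3+C_m\int_1^t\varepsilon_s^3e^{-\lambda s/2}\,ds\le C_m\varepsilon^3\omega.\]
Since $H-\eta=L(u-v)+(H-Lu)$, the first two claims follow from this estimate, \eqref{eq:mean} and \eqref{eq:Psi}.

At time $t$ we also have $\|\nabla H\|_{C^1}\le C\varepsilon\omega$, by \eqref{eq:osc} and \eqref{eq:Psi}, and $\|g-g_0\|_{C^1}\le C\varepsilon^2$, by \eqref{eq:graph} and \eqref{eq:Cm}. Hence $|\Delta_gH-\Delta H|\le C\varepsilon^3\omega$, and the third claim follows.
\end{proof}

We evaluate at the point of $\sphere^n$ that corresponds to $q$, where $H=\varepsilon$. Lemma \ref{lem:pinch} gives $A\geq\frac H{2n}g$, and always $|A|^2\geq H^2/n$. By Lemma \ref{lem:evol}(1),
\begin{align*}
Q(V)-(n-\delta_*)H&=\Delta_gH+\delta_*H+|A|^2H+2\nabla_VH+A(V,V)\\
&\geq\Delta_gH+\delta_*H+\frac{\varepsilon^3}n-\frac{2n}\varepsilon|\nabla H|_g^2.
\end{align*}
By \eqref{eq:C1}, $\bar\eta=ne^{nt}\bar u_0\le C\varepsilon$. Lemma \ref{lem:compare} and Proposition \ref{prop:linear} therefore give
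\[|\nabla H|_g^2\le C|\nabla\eta|^2+C\varepsilon^6\le C\mu\varepsilon(\Delta\eta+\delta_*\eta)+C\varepsilon^6.\]
We use Lemma \ref{lem:compare} once more, together with $\delta_*+\varepsilon^2\le C\omega$, and obtain
\[Q(V)-(n-\delta_*)H\geq(1-C\mu)(\Delta\eta+\delta_*\eta)+\Big(\frac1n-C\omega\Big)\varepsilon^3.\]
For large $t$ the first term is non-negative, by Proposition \ref{prop:linear}, and the second is positive. This proves \eqref{eq:B} and its strictness.

\subsection{Sharpness}
Fix any $t>0$. Let $\zeta$ be a coordinate function on $\sphere^n$, and let $y$ be a point with $\zeta(y)=0$. For $j\ge1$ put $u_j=\sqrt{\zeta^2+1/j}$. This is the support function of an ellipsoid, so $r[u_j]>0$. Let $\eta_j=Le^{tL}u_j$, which is positive.

The function $0$ is a stationary solution of \eqref{eq:graphflow}, and solutions depend smoothly on their initial data. So for small $\varepsilon>0$ the solution with initial value $\varepsilon u_j$ exists on $[0,t+1]$. After division by $\varepsilon$, it converges smoothly as $\varepsilon\to0$ to the solution of the linearized flow with initial value $u_j$. The corresponding hypersurfaces are strictly convex by Lemma \ref{lem:pinch}. At $(y,t)$ they satisfy
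\[\frac{\partial_tH}H-n=\frac{\Delta_gH}H+|A|^2\longrightarrow\frac{\Delta\eta_j}{\eta_j}\qquad(\varepsilon\to0).\]

As $j\to\infty$, the functions $u_j$ converge uniformly to $|\zeta|$. The graph of $\varepsilon|\zeta|$ bounds a lune whose angle is close to $\pi$. The distribution $L|\zeta|$ is $c$ times the uniform probability measure on $\{\zeta=0\}$, for some $c>0$. By \eqref{eq:average},
\[\eta_j(y)\to ce^{nt}\Theta(t),\qquad\Delta\eta_j(y)\to ce^{nt}\Theta'(t).\]
Thus there are strictly convex solutions for which $\partial_tH/H-n$ is arbitrarily close to $-\delta_*(t)$ at some point at time $t$. This completes the proof of the optimal Harnack estimate.\qed

\section{Classification of Ancient Solutions}

Weakly convex ancient solutions on the sphere were classified by Huisken and Sinestrari \cite[Theorem 6.1]{HS}. A second proof in \cite{BI} combines \eqref{eq:BI} with derivative estimates and Aleksandrov reflection. We record that \eqref{eq:A} contains this known result directly, as does Lemma \ref{lem:pinch}.

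\begin{corollary}
Every weakly convex ancient solution satisfies
\[\partial_tH+2\nabla_VH+A(V,V)-nH\geq\frac Hn\big(H^2+|V|^2\big)\]
for all $V$. Consequently, it is an equator or a family of shrinking geodesic spheres, and equality holds.
\end{corollary}
\begin{proof}
Apply \eqref{eq:A} with initial time $t_0$ and let $t_0\to-\infty$. This gives the inequality. Letting $|V|\to\infty$ yields $A\geq\frac Hng$. Both sides have trace $H$, so each $M_t$ is totally umbilic, and hence a geodesic sphere. On such a solution $\nabla H=0$ and $\partial_tH=nH+H^3/n$, so equality holds.
\end{proof}

\end{document}
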